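\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\lr}[1]{\{\mkern-6mu\{#1\}\mkern-6mu\}}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\title{A short proof that double quasi-Poisson algebras are pre-Calabi-Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we give a short proof of the theorem of D.~Fern\'andez and E.~Herscovich that every double quasi-Poisson algebra $A$ carries a pre-Calabi-Yau structure, with the same explicit higher multiplications. We adjoin a free variable $z$ to $A$ and correct the bracket so that it becomes double Poisson. All the multiplications are then components of the bracket of $az$ and $bz$, for $a,b\in A$, and all the Stasheff identities are components of one double Jacobi identity. The only property of the Bernoulli numbers that is needed is the addition formula for the hyperbolic cotangent.
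\end{abstract}

\section{Introduction}

On a quasi-Poisson manifold, in the sense of \cite{AKSM}, the Jacobi identity fails by a term that depends only on a group action. M.~Van den Bergh found noncommutative counterparts of Poisson and quasi-Poisson manifolds in \cite{VdB}, namely \textbf{double Poisson} and \textbf{double quasi-Poisson algebras}. Both are associative algebras $A$ with a bracket $A^{\ot2}\to A^{\ot2}$. Its Jacobiator is zero in the first case and is a fixed universal expression in the second.

A different noncommutative version of Poisson geometry is provided by the \textbf{pre-Calabi-Yau structures} of M.~Kontsevich and Y.~Vlassopoulos (see \cite{KTV}), which in our setting are certain $A_\infty$-structures on $A\oplus A^\#[-1]$. N.~Iyudu, M.~Kontsevich and Y.~Vlassopoulos showed in \cite{IKV} that a double Poisson bracket yields such a structure, in which only $m_2$ and $m_3$ can be nonzero. Further comparisons of the two theories are given in \cite{Ye,LV}. D.~Fern\'andez and E.~Herscovich treated the quasi-Poisson case in \cite{FH}, where infinitely many multiplications appear, with coefficients involving the Bernoulli numbers. Their proof, the only one known to us, splits the Stasheff identities into cases according to the arity and to the positions of the arguments. It reduces the hardest cases to quadratic relations among Bernoulli numbers, which are then derived from \cite{BCM}. They ask whether there is a more conceptual argument.

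The goal of this article is to give one. On the free product $A*\kk[z]$ we define a bracket $\bb{\,,}$, with values in series in $z$, by
\[
\bb{z,u}=1\ot u-u\ot1,\qquad \bb{a,b}=\lr{a,b}+E^1_aE^2_b\,\nu(1\ot z-z\ot1),
\]
for $u\in A*\kk[z]$ and $a,b\in A$. Here $E^1_a$ and $E^2_b$ are the commutator operators \eqref{eq:E}, and $\nu(s)=\frac12\coth\frac s2-\frac1s$ in Van den Bergh's normalization. The proof has three steps.
\begin{enumerate}[label=(\roman*)]
\item A double Poisson bracket on the tensor algebra of a vector space gives a pre-Calabi-Yau structure on that space (Proposition \ref{prop:dictionary}).
\item The bracket $\bb{\,,}$ is double Poisson (Proposition \ref{prop:poisson}).
\item The elements $az$ generate a copy of the tensor algebra of $A$, and expanding $\bb{az,bz}$ by the Leibniz rule gives exactly the multiplications of \cite{FH}.
\end{enumerate}
No step requires a case analysis of the Stasheff identities, and we use no result from \cite{FH} or \cite{BCM}.

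The article is organized as follows. Section \ref{sec:notation} fixes the notation and records the addition formula in the form we need. Sections \ref{sec:double} and \ref{sec:pcy} review double brackets and pre-Calabi-Yau structures, and the latter includes step (i). Section \ref{sec:main} contains the statement of the theorem (Theorem \ref{thm:main}) and steps (ii) and (iii).

Several of the ideas come from earlier work. The series $\nu$ is, up to sign, the one defining the dynamical $r$-matrix of A.~Alekseev and E.~Meinrenken \cite{AM} (see also \cite{EV}). It is used to pass between Poisson and quasi-Poisson manifolds in \cite{AKSM}, Section 7, a parallel already noticed in \cite{FH}; for that passage in a noncommutative setting, see \cite{Na}. Our bracket is modelled on the Poisson structure that P.~Xu attaches to a triangular dynamical $r$-matrix in \cite{Xu}, Section 2. We claim no novelty for step (i), which rephrases the description of pre-Calabi-Yau structures by the necklace bracket (see \cite{KTV,IKV,LV}). Its linear and quadratic cases correspond to the descriptions of double Poisson brackets on free algebras in \cite{PV,ORS}. Our contribution is the construction in steps (ii) and (iii).

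\section{Notations and conventions}
\label{sec:notation}

We work over a field $\kk$ of characteristic zero and fix $\tau\in\kk$. Algebras are associative, unitary and nonzero. The linear dual of a vector space $A$ is written $A^\#$. Nothing is assumed to be finite dimensional.

Let $R$ be an algebra. We multiply in $R^{\ot n}$ factor by factor. For $u\in R$, we write $u_i\in R^{\ot n}$ for the tensor with $u$ in position $i$ and $1$ elsewhere, positions being read modulo $n$. Likewise, for $p\in R^{\ot2}$, the tensor $p_{ij}\in R^{\ot3}$ has the first factor of $p$ in position $i$ and the second in position $j$. The automorphism $\sigma$ of $R^{\ot n}$ moves each factor from position $i$ to position $i+1$. For $u\in R$ and $X\in R^{\ot n}$, set
\begin{equation}\label{eq:E}
E^i_u X=u_{i+1}X-Xu_i.
\end{equation}
It is immediate that
\begin{equation}\label{eq:Erules}
\sigma E^i_u=E^{i+1}_u\sigma,\qquad E^i_uE^j_v=E^j_vE^i_u\ \ (i\neq j),\qquad E^i_{uv}X=u_{i+1}E^i_vX+(E^i_uX)v_i.
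\end{equation}

Let $\mathcal B_l$ denote the Bernoulli numbers, so that $\frac s2\coth\frac s2=\sum_{k\geq0}\mathcal B_{2k}s^{2k}/(2k)!$. We will use the odd series
\begin{equation}\label{eq:nu}
\nu(s)=\sum_{k\geq1}\frac{\mathcal B_{2k}}{(2k)!}\,\tau^k s^{2k-1}.
\end{equation}

\begin{fact}\label{fact:coth}
In the ring of power series in commuting variables $z_1,z_2,z_3$, put $r_{ij}=\nu(z_j-z_i)$ and
\[
\Theta=r_{12}r_{23}+\frac{r_{13}-r_{23}}{z_1-z_2}.
\]
Then $\Theta+\sigma\Theta+\sigma^2\Theta=-\tau/4$, where $\sigma z_i=z_{i+1}$.
\end{fact}

\begin{proof}
In the field of fractions put $q_{ij}=1/(z_j-z_i)$, and write $\sum$ for $1+\sigma+\sigma^2$. We have $\Theta=r_{12}r_{23}+q_{12}r_{23}+r_{31}q_{12}$ and $\sum q_{12}q_{23}=0$. Hence
\[
\textstyle\sum\Theta=\sum(r_{12}+q_{12})(r_{23}+q_{23}).
\]
The case $\tau=0$ is trivial. Otherwise adjoin a square root $\lambda$ of $\tau$, so that $r_{ij}+q_{ij}=\frac\lambda2\coth\frac{\lambda(z_j-z_i)}2$. The claim is now the addition formula for $\coth$, which says that
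\[
\coth s\coth s'+\coth s'\coth s''+\coth s''\coth s=-1\quad\text{if }s+s'+s''=0.\qedhere
\]
\end{proof}

\section{Double brackets and double quasi-Poisson algebras}
\label{sec:double}

\subsection{The definitions}

Following \cite{VdB}, a \textbf{double bracket} on an algebra $R$ is a linear map $\lr{\,,}:R^{\ot2}\to R^{\ot2}$ such that
\[
\lr{u,v}=-\sigma\lr{v,u},\qquad \lr{u,vw}=v_1\lr{u,w}+\lr{u,v}w_2.
\]
The Leibniz rule in the first argument is then $\lr{uv,w}=u_2\lr{v,w}+\lr{u,w}v_1$. By \eqref{eq:Erules}, every $r\in R^{\ot2}$ with $\sigma r=-r$ gives a double bracket $(u,v)\mapsto E^1_uE^2_v\,r$.

Put $\lr{u,v\ot w}_L=\lr{u,v}\ot w$. For $p\in R^{\ot2}$, the Leibniz rule gives
\begin{equation}\label{eq:L}
\begin{aligned}
\lr{u,v_1p}_L&=v_1\lr{u,p}_L+\lr{u,v}_{12}\,p_{23},&\qquad \lr{u,v_2p}_L&=v_3\lr{u,p}_L,\\
\lr{u,pv_1}_L&=\lr{u,p}_L\,v_2+p_{13}\lr{u,v}_{12},& \lr{u,pv_2}_L&=\lr{u,p}_L\,v_3.
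\end{aligned}
\end{equation}
The \textbf{associated triple bracket} is
\begin{equation}\label{eq:triple}
\lr{u,v,w}=\lr{u,\lr{v,w}}_L+\sigma\lr{v,\lr{w,u}}_L+\sigma^2\lr{w,\lr{u,v}}_L,
\end{equation}
and the double bracket is called \textbf{Poisson} if \eqref{eq:triple} vanishes identically.

\begin{definition}
A double bracket on an algebra $A$ is \textbf{quasi-Poisson} with parameter $\tau$ if, for all $a,b,c\in A$,
\begin{equation}\label{eq:qP}
\lr{a,b,c}=\frac\tau4\,E^1_aE^2_bE^3_c(1\ot1\ot1).
\end{equation}
\end{definition}

Written out, the right member is $\tau/4$ times
\[
c\ot a\ot b-ca\ot1\ot b-c\ot ab\ot1+ca\ot b\ot1-1\ot a\ot bc+a\ot1\ot bc+1\ot ab\ot c-a\ot b\ot c.
\]
This is the definition used in \cite{FH}. The one in \cite{VdB} is the case $\tau=1$.

\subsection{Formal double brackets}

Suppose that $R$ is graded by a nonnegative \textbf{weight}, which produces no signs. Let $\widehat{R^{\ot n}}$ be the product of the components of $R^{\ot n}$ for the total weight. A \textbf{formal double bracket} is a linear map $R^{\ot2}\to\widehat{R^{\ot2}}$ that satisfies the two axioms of a double bracket and lowers the weight by at most one. Then $\lr{u,-}_L$ extends termwise to $\widehat{R^{\ot2}}$, so \eqref{eq:L}, \eqref{eq:triple} and the Poisson condition make sense as before.

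The next result is \cite{VdB}, Prop.~2.3.1. We recall the argument, which also covers the formal case.

\begin{fact}\label{fact:gen}
The triple bracket associated with a formal double bracket satisfies
\[
\lr{u,v,w}=\sigma\lr{v,w,u},\qquad \lr{t,u,vw}=v_1\lr{t,u,w}+\lr{t,u,v}w_3.
\]
In particular, it is zero as soon as it vanishes on all triples taken from a set of generators of $R$.
\end{fact}

\begin{proof}
The first identity is clear. For the second, expand $\lr{t,u,vw}$ using the Leibniz rules and \eqref{eq:L}. Besides the terms of the right member, one finds only $\lr{t,v}_{12}\lr{u,w}_{23}$ and $\sigma(\lr{v,t}_{13}\lr{u,w}_{12})=\lr{v,t}_{21}\lr{u,w}_{23}$. These cancel by skew-symmetry.
\end{proof}

\section{Pre-Calabi-Yau structures and tensor algebras}
\label{sec:pcy}

\subsection{Quasi-cyclic $A_\infty$-algebras and pre-Calabi-Yau structures}

Let $A$ be a vector space and $\partial A=A\oplus A^\#[-1]$. We omit the suspension from the notation, so $|a|=0$ for $a\in A$ and $|f|=1$ for $f\in A^\#$. The \textbf{natural bilinear form} $\gamma$ on $\partial A$ is the symmetric form with $\gamma(f,a)=f(a)$ that vanishes on $A\times A$ and on $A^\#\times A^\#$. Its kernel is zero.

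A \textbf{letter} is an element of $A$ or of $A^\#$, and we write tensor products of letters as \textbf{words}. The number of letters of a word $U$ that belong to $A$ is denoted by $\alpha(U)$. The symbols $F,G,H$ always stand for words, possibly empty, with all their letters in $A^\#$. Thus the degree $|F|$ is the length of $F$.

Given maps $m_n:(\partial A)^{\ot n}\to\partial A$ of degree $2-n$, for $n\geq1$, put
\[
W(x_1\dots x_{n+1})=\gamma\big(m_n(x_1,\dots,x_n),x_{n+1}\big).
\]
The function $W$ determines the $m_n$. For degree reasons, $W(U)=0$ unless $\alpha(U)=2$.

\begin{definition}\label{def:pcy}
The maps $m_n$ form a \textbf{pre-Calabi-Yau structure} on $A$ if the following conditions hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} For all $N\geq1$ they satisfy the Stasheff identity
\[
\sum_{i+j+k=N,\ j\geq1}(-1)^{i+jk}\,m_{i+1+k}\circ(\mathrm{id}^{\ot i}\ot m_j\ot\mathrm{id}^{\ot k})=0,
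\]
where tensor products of maps are evaluated with the Koszul sign rule.
\item\label{P2} They are quasi-cyclic, \textit{i.e.} $W(x_1\dots x_nx_0)=(-1)^{n+|x_0|(|x_1|+\dots+|x_n|)}\,W(x_0x_1\dots x_n)$.
\item\label{P3} $m_n(A^{\ot n})\subseteq A$ for all $n$.
\item\label{P4} For $n\geq3$ and $0\leq i\leq n-2$, there is a linear map $\varphi:A^{\ot2}\to A^{\ot(n-1)}$ such that
\[
W(af_1\dots f_i\,bf_{i+1}\dots f_{n-1})=(f_1\ot\dots\ot f_{n-1})\big(\varphi(a\ot b)\big).
\]
\end{enumerate}
\end{definition}

This is the definition in \cite{FH}. On words with $\alpha=2$, the sign in \ref{P2} is $+1$ if $x_0\in A^\#$ and $(-1)^n$ if $x_0\in A$. The $A_\infty$-algebra $\partial A$ is \textbf{strictly unitary} if $m_2$ has a unit $1\in A$ and every $m_n$ with $n\neq2$ vanishes when one of its arguments is $1$.

\subsection{Double Poisson brackets on the tensor algebra}

Let $T$ be the tensor algebra of $A$, weighted by length, and let $\hat a\in T$ be the generator corresponding to $a\in A$. A word $F=f_1\dots f_i$ defines a linear form on $T$, which vanishes outside weight $i$ and satisfies
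\[
F(\hat e_i\cdots\hat e_1)=f_1(e_1)\cdots f_i(e_i)\qquad(e_1,\dots,e_i\in A).
\]
Note that the order is reversed. Consequently, $F(uv)=\sum_{F=F_1F_2}F_2(u)F_1(v)$.

\begin{proposition}\label{prop:dictionary}
Let $\bb{\,,}$ be a formal double Poisson bracket on $T$. There is a pre-Calabi-Yau structure on $A$ such that
\begin{equation}\label{eq:dictionary}
W(G_2\,aFb\,G_1)=(-1)^{\binom n2+|F|+1}\,(F\ot G_1G_2)\bb{\hat a,\hat b}
\end{equation}
for all $a,b\in A$ and all $F,G_1,G_2$, where $n=|F|+|G_1|+|G_2|+1$.
\end{proposition}

\begin{proof}
\emph{The multiplications.} Set $V(G_2aFbG_1)=(F\ot G_1G_2)\bb{\hat a,\hat b}$, and $V(U)=0$ if $\alpha(U)\neq2$. Moving one letter at a time and using skew-symmetry, we get
\begin{equation}\label{eq:rot}
V(UU')=(-1)^{\alpha(U)}V(U'U).
\end{equation}
For a nonempty word $U$, define $\beta(U)\in\partial A$ by requiring that $\gamma(x,\beta(U))=V(xU)$ for every letter $x$. If $\alpha(U)=1$, this defines an element of $A^\#$. If $\alpha(U)=2$, it defines an element of $A$, obtained by contracting all the factors but one in a component of $\bb{\hat a,\hat b}$. In the other cases $\beta(U)=0$. Hence the maps
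\[
m_n(x_1,\dots,x_n)=(-1)^{\sum_l(n-l)|x_l|}\,\beta(x_1\dots x_n)
\]
have degree $2-n$. Since $|x|=1-\alpha(x)$, identity \eqref{eq:rot} gives
\[
W(x_1\dots x_{n+1})=(-1)^{\binom n2+\sum_{l=1}^{n+1}(n-l)\alpha(x_l)}\,V(x_1\dots x_{n+1}).
\]
This is \eqref{eq:dictionary}, because the positions of $a$ and $b$ differ by $|F|+1$.

By \eqref{eq:dictionary}, $W$ does not change when a letter of $A^\#$ is moved from one end of a word to the other, and $W(FbGa)=(-1)^{|F|+|G|+1}W(aFbG)$ by skew-symmetry. This proves \ref{P2}. For \ref{P3}, note that $m_1=0$ since $\bb{\hat a,\hat b}$ has no term of weight zero, while for $n\geq2$ the condition holds by degree. For \ref{P4}, take the component of $\bb{\hat a,\hat b}$ in $A^{\ot i}\ot A^{\ot(n-1-i)}$, up to a sign and the order of the factors.

\emph{The Stasheff identities.} Evaluate the term $(i,j,k)$ of \ref{P1} at $U=x_1\dots x_N$ and express it through $\beta$. As in the usual passage to the bar construction, its total sign has exponent $\sum_l(N-l)|x_l|+\alpha(x_1\dots x_i)$. So \ref{P1} is equivalent to
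\[
\sum_{U=U_1U_2U_3,\ U_2\neq\emptyset}(-1)^{\alpha(U_1)}\beta\big(U_1\beta(U_2)U_3\big)=0.
\]
Pair this sum with a letter $x$ and multiply it by $(-1)^{\alpha(x)}$. By \eqref{eq:rot}, the general term becomes
\[
(-1)^{\alpha(xU_1)}V\big(xU_1\beta(U_2)U_3\big)=V\big(\beta(U_2)U_3xU_1\big)=\gamma\big(\beta(U_2),\beta(U_3xU_1)\big).
\]
We must therefore show that $\sum\gamma(\beta(U'),\beta(U''))=0$, where the sum runs over all ways of cutting the word $xU$, written around a circle, into an unordered pair of nonempty arcs $U',U''$. A term is zero unless one arc contains exactly one letter of $A$ and the other exactly two. We may thus assume that the circular word is $aFbGcH$.

The cuts that separate $a$ from $b$ and $c$ are indexed by the factorizations $F=F_1F_2$ and $H=H_1H_2$. Their arcs are $H_2aF_1$ and $F_2bGcH_1$. Put $e=-\beta(F_2bGcH_1)\in A$. By \eqref{eq:rot}, such a cut contributes
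\[
-V(eH_2aF_1)=(F_1\ot H_2)\bb{\hat a,\hat e}.
\]
By skew-symmetry, $g(e)=(H_1gF_2\ot G)\bb{\hat c,\hat b}$ for all $g\in A^\#$. If we write $\bb{\hat c,\hat b}=\sum u\ot v$, where the $u$ are monomials, this means that
\[
e=\sum G(v)\sum_{u=u'\hat d\,u''}F_2(u')H_1(u'')\,d,
\]
the inner sum being over the factors $\hat d$ of $u$. On the other hand, the Leibniz rule gives
\[
(F\ot H)\bb{\hat a,u}=\sum_{\substack{F=F_1F_2\\H=H_1H_2}}\ \sum_{u=u'\hat d\,u''}F_2(u')H_1(u'')\,(F_1\ot H_2)\bb{\hat a,\hat d}.
\]
So these cuts add up to $(F\ot H\ot G)\bb{\hat a,\bb{\hat c,\hat b}}_L$. Rotating the circle, we see that the cuts isolating $c$ add up to $(H\ot G\ot F)\bb{\hat c,\bb{\hat b,\hat a}}_L$, and those isolating $b$ to $(G\ot F\ot H)\bb{\hat b,\bb{\hat a,\hat c}}_L$. By \eqref{eq:triple}, the total is $(F\ot H\ot G)\bb{\hat a,\hat c,\hat b}=0$.
\end{proof}

\section{Main result: the pre-Calabi-Yau structure of a double quasi-Poisson algebra}
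\label{sec:main}

\subsection{The definition of the multiplications}
\label{subsec:mult}

Let $A$ be an algebra with a double bracket $\lr{\,,}$. The dual $A^\#$ is an $A$-bimodule via $(a\cdot f\cdot b)(c)=f(bca)$. For a nonempty word $F=f_1\dots f_i$, put $\eps(F)=f_1(1)\cdots f_i(1)$. Let $a\cdot F\cdot b$ be the word of length $i$ obtained by letting $a$ act on the first letter of $F$ and $b$ on the last one. For $i,j\geq1$ with $i+j=2k+1$, set
\begin{equation}\label{eq:C}
C_{i,j}=(-1)^{k+1}\binom{2k-1}{i-1}\frac{\mathcal B_{2k}}{(2k)!}\,\tau^k.
\end{equation}
In this notation, the maps $m_n$ of degree $2-n$ defined in \cite{FH}, Subsection 5.1, are the following.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The map $m_2$ is the product $(a,f)(b,g)=(ab,\,a\cdot g+f\cdot b)$. Equivalently, $W(abf)=W(fab)=f(ab)$ and $W(afb)=f(ba)$.
\item\label{M2} The map $m_3$ vanishes unless its arguments alternate between $A$ and $A^\#$, and $W(afbg)=W(gafb)=(g\ot f)\lr{b,a}$.
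\item\label{M3} For even $n\geq4$, the function $W$ is invariant under rotation of words of length $n+1$. On these words, $W(aFbG)=0$ if $F$ or $G$ is empty, and otherwise
\begin{align*}
W(aFbG)=C_{|F|,|G|}\big(&\eps(F\cdot b)\,\eps(G\cdot a)+\eps(a\cdot F)\,\eps(b\cdot G)\\
&-\eps(a\cdot F\cdot b)\,\eps(G)-\eps(F)\,\eps(b\cdot G\cdot a)\big).
\end{align*}
\item\label{M4} The map $m_n$ is zero for $n=1$ and for odd $n\geq5$.
\end{enumerate}

\subsection{The statement of the theorem}

\begin{theorem}[Fern\'andez and Herscovich, \cite{FH}]\label{thm:main}
Let $A$ be an algebra with a double quasi-Poisson bracket of parameter $\tau\in\kk$. The maps \ref{M1}--\ref{M4} make $\partial A$ a strictly unitary $A_\infty$-algebra and form a pre-Calabi-Yau structure on $A$.
\end{theorem}

\subsection{The proof of the theorem}

\subsubsection{A double Poisson bracket on $A*\kk[z]$}

Let $R=A*\kk[z]$ be the free product, with $A$ in weight zero and $z$ in weight one. Its component of weight $i$ is $A^{\ot(i+1)}$, via $e_0\ot\dots\ot e_i\mapsto e_0ze_1\cdots ze_i$. Put $r=\nu(z_2-z_1)\in\widehat{R^{\ot2}}$. Since $\nu$ is odd, $\sigma r=-r$.

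There is a formal double bracket on $R$ such that
\begin{equation}\label{eq:bracket}
\bb{a,b}=\lr{a,b}+E^1_aE^2_b\,r,\qquad \bb{z,u}=\bb{u,z}=1\ot u-u\ot1,
\end{equation}
for all $a,b\in A$ and $u\in R$. Indeed, on the generating set $A\cup\{z\}$ these formulas are skew-symmetric and, by \eqref{eq:Erules}, they satisfy the Leibniz rule in each argument taken from $A$. A derivation from $R$ to a bimodule is freely determined by a derivation on $A$ and a value at $z$. So we may extend the formulas first in the second argument and then in the first, because the two bimodule structures $u_1pv_2$ and $u_2pv_1$ on $\widehat{R^{\ot2}}$ commute. Skew-symmetry and the formula for $\bb{z,u}$ pass from generators to all of $R$ by the Leibniz rules, and so does the bound on weights.

\begin{proposition}\label{prop:poisson}
If $\lr{\,,}$ is quasi-Poisson with parameter $\tau$, then $\bb{\,,}$ is Poisson.
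\end{proposition}

\begin{proof}
Let $u,v\in R$ and $p=\bb{u,v}$. The three summands of $\bb{z,u,v}$ in \eqref{eq:triple} are
\[
p_{23}-p_{13},\qquad -\sigma p_{12}=-p_{23},\qquad \sigma^2p_{21}=p_{13},
\]
so $\bb{z,u,v}=0$. By Fact \ref{fact:gen}, it remains to show that $\bb{a,b,c}=0$ for $a,b,c\in A$.

For expressions $X(a,b,c)$ with values in $\widehat{R^{\ot3}}$, write $X\equiv Y$ if $X$ and $Y$ have the same cyclic sum $X(a,b,c)+\sigma X(b,c,a)+\sigma^2X(c,a,b)$. Modulo $\equiv$, any term may be \emph{rotated}, by raising all its indices by one and substituting $a\mapsto b\mapsto c\mapsto a$.

Write $\bb{b,c}=P+Q$, with $P=\lr{b,c}$ and $Q=E^1_bE^2_c\,r$. From \eqref{eq:bracket} and \eqref{eq:L}, respectively, we get
\begin{align}
\bb{a,P}_L&=\lr{a,P}_L+E^1_a(P_{13}r_{12}-r_{12}P_{23}),\label{eq:aP}\\
\bb{a,Q}_L&=E^2_bE^3_c\bb{a,r}_L+E^2_b\big(\bb{a,c}_{12}\,r_{23}\big)-E^3_c\big(r_{13}\bb{a,b}_{12}\big).\label{eq:aQ}
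\end{align}
Rotate the second term of \eqref{eq:aQ} twice and the third once. Their sum becomes
\[
E^1_a\big(\bb{c,b}_{31}\,r_{12}-r_{21}\bb{b,c}_{23}\big)=E^1_a\big(r_{12}(P+Q)_{23}-(P+Q)_{13}\,r_{12}\big).
\]
The part containing $P$ cancels the last term of \eqref{eq:aP}. Therefore
\begin{equation}\label{eq:three}
\bb{a,\bb{b,c}}_L\equiv\lr{a,\lr{b,c}}_L+E^2_bE^3_c\bb{a,r}_L+E^1_a(r_{12}Q_{23}-Q_{13}r_{12}).
\end{equation}

We compute the last two terms. The Leibniz rule gives $\bb{a,z^i}=E^1_a\big((z_1^i-z_2^i)/(z_1-z_2)\big)$, whence
\[
E^2_bE^3_c\bb{a,r}_L=E^1_aE^2_bE^3_c\Big(\frac{r_{13}-r_{23}}{z_1-z_2}\Big).
\]
Next, $Q_{23}=E^2_b(c_2r_{23}-r_{23}c_3)$ and $Q_{13}=E^3_c(b_3r_{13}-r_{13}b_1)$. Left multiplication by $r_{12}$ commutes with $E^2_b$, and right multiplication by $r_{12}$ commutes with $E^3_c$. With one more rotation, we obtain
\begin{align*}
E^1_a(r_{12}Q_{23})&=E^1_aE^2_b(r_{12}c_2r_{23}-r_{12}r_{23}c_3),\\
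-E^1_a(Q_{13}r_{12})&=-E^1_aE^3_c(b_3r_{13}r_{12}-r_{13}b_1r_{12})\equiv E^1_aE^2_b(c_1r_{12}r_{23}-r_{12}c_2r_{23}).
\end{align*}
The right members add up to $E^1_aE^2_bE^3_c(r_{12}r_{23})$. Thus \eqref{eq:three} reads
\[
\bb{a,\bb{b,c}}_L\equiv\lr{a,\lr{b,c}}_L+E^1_aE^2_bE^3_c\,\Theta,
\]
with $\Theta$ as in Fact \ref{fact:coth}. Taking cyclic sums and using that fact together with \eqref{eq:qP}, we conclude that
\[
\bb{a,b,c}=\lr{a,b,c}+E^1_aE^2_bE^3_c(\Theta+\sigma\Theta+\sigma^2\Theta)=\lr{a,b,c}-\frac\tau4E^1_aE^2_bE^3_c(1\ot1\ot1)=0.\qedhere
\]
\end{proof}

\subsubsection{The restriction to the tensor algebra}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the description of the components of $R$, the assignment $\hat a\mapsto az$ identifies $T$ with the subalgebra $\kk\oplus Rz$ of $R$, and it preserves weights. The Leibniz rules and \eqref{eq:bracket} give
\begin{equation}\label{eq:key}
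\begin{split}
\bb{az,bz}&=a_2\bb{z,bz}+b_1\bb{a,z}z_1+\bb{a,b}z_1z_2\\
&=1\ot abz-baz\ot1+\bb{a,b}z_1z_2.
\end{split}
\end{equation}
This lies in $\widehat{T^{\ot2}}$. Hence, by Proposition \ref{prop:poisson}, $\bb{\,,}$ restricts to a formal double Poisson bracket on $T$, and Proposition \ref{prop:dictionary} yields a pre-Calabi-Yau structure on $A$.

We claim that it is the structure \ref{M1}--\ref{M4}. For both of them, $W$ is unchanged when a letter of $A^\#$ is moved from one end of a word to the other, so it is enough to compare them on the words $aFbG$. By \eqref{eq:dictionary}, $m_n$ is read from the component of weight $n-1$ of \eqref{eq:key}.

The component of weight one is $1\ot abz-baz\ot1$. It gives $W(abf)=f(ab)$ and $W(afb)=f(ba)$, which is \ref{M1}. The component of weight two is $\lr{a,b}z_1z_2$. It contributes only when $|F|=|G|=1$, and gives $W(afbg)=-(f\ot g)\lr{a,b}=(g\ot f)\lr{b,a}$, which is \ref{M2}.

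What remains of \eqref{eq:key} is $(E^1_aE^2_b\,r)z_1z_2$. It has only odd weights $2k+1\geq3$, which proves \ref{M4}. By \eqref{eq:nu}, \eqref{eq:C} and the binomial theorem,
\[
r=\sum_{k\geq1}\ \sum_{\substack{i,j\geq1\\ i+j=2k+1}}(-1)^{k+i}\,C_{i,j}\;z^{i-1}\ot z^{j-1}.
\]
For $n=2k+2$ and $|F|=i$, the sign in \eqref{eq:dictionary} is also $(-1)^{k+i}$. So, for even $n\geq4$, the value $W(aFbG)$ is zero if $F$ or $G$ is empty. If $|F|=i\geq1$ and $|G|=j\geq1$, it is $C_{i,j}$ times the value of $F\ot G$ at
\[
\big(E^1_aE^2_b(z^{i-1}\ot z^{j-1})\big)z_1z_2=bz^i\ot az^j+z^{i-1}az\ot z^{j-1}bz-bz^{i-1}az\ot z^j-z^i\ot az^{j-1}bz.
\]
Now $F(bz^{i-1}az)=\eps(a\cdot F\cdot b)$ for all $a,b\in A$: both sides are $f_1(ba)$ if $i=1$, and $f_1(a)f_2(1)\cdots f_{i-1}(1)f_i(b)$ if $i\geq2$. Applying this to each tensor factor, with $a$ or $b$ replaced by $1$ where needed, turns the four terms above into the four terms of \ref{M3}. The claim follows.

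Finally, $1\in A$ is a unit for $m_2$ by \ref{M1}. If $a$ or $b$ equals $1$, then $\bb{a,b}=0$, so \eqref{eq:key} has no component of weight greater than one. By \eqref{eq:dictionary}, every $m_n$ with $n\neq2$ therefore vanishes when one of its arguments is $1$. Hence $\partial A$ is strictly unitary.
\end{proof}

\end{document}
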